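\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\T}{\mathsf{T}}
\newcommand{\Sc}{\mathsf{S}}
\newcommand{\Tbar}{\overline{\mathsf{T}^c}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Lf}{\mathfrak{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\smd}{smd}
\DeclareMathOperator{\cop}{coprod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\colim}{colim}
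\DeclareMathOperator{\hocolim}{Hocolim}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definitionintro}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\title{Representability theorems via metrics and ghost maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which cohomological functors are represented in the closure of the compact objects of a triangulated category with a metric. The theorems of Neeman and Manali Rahul on this question assume approximability, a finite generating sequence, and Hom-finiteness over a noetherian ring. We give a necessary and sufficient condition that needs none of these. It reduces to the expected finiteness conditions whenever ghost maps are topologically nilpotent.

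As applications, we obtain representability theorems for perfect complexes over an arbitrary base ring, and for the bounded derived category of any proper algebraic stack with finite diagonal over any noetherian ring.
\end{abstract}

\maketitle

\section{Introduction}

A representability theorem singles out, among all cohomological functors, those of the form $\Hom(-,F)$ with $F$ an object of a prescribed kind. For categories without coproducts, the classical results of Bondal and Van den Bergh \cite[Theorem 1.3]{BV} and Rouquier \cite[Theorem 4.16]{Rou} need a strong generator. Neeman \cite{Nee} replaced strong generation by approximability, and Manali Rahul \cite{MR} extended his theorem from t-structures to more general metrics. We take this further in three ways.
\begin{enumerate}
\item We characterise the functors in the metric completion of a triangulated category, with no approximability or finiteness assumption on the category.
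\item We show that a nilpotence condition on ghost maps can replace approximability in the known theorems, and that no base ring is needed.
\item We remove the hypotheses of quasiexcellence and tameness from the representability theorem for cohomological functors on $\D^b_{\coh}$. We also remove finite dimension from the half of that theorem where this is possible.
\end{enumerate}

\subsection{Representability results}
Let $\T$ be a compactly generated triangulated category with a metric. Let $\M_n\subseteq\T^c$, $n\in\mathbb Z$, be the balls of compact objects; they shrink as $n$ grows. Write $\Tbar$ for the closure of the compacts, $\T^b_c$ for its bounded objects, and $\Y(F)=\Hom(-,F)|_{\T^c}$. These notions are recalled in \S\ref{sec:background}. Our starting point is the following result.

\begin{theorem*}[{\cite[Theorems 6.22 and 6.24]{MR}}]
Let $\T$ be $\G$-quasiapproximable for a finite generating sequence $\G$. Assume $\T$ is linear over a noetherian ring $R$, with finitely generated $\Hom$ modules between compact objects. Then $\Y$ is full on $\Tbar$. Its essential image consists of the cohomological functors $H$ with finitely generated values and $H(\G^i)=0$ for $i\gg0$. On $\T^b_c$ it is fully faithful, and the essential image is obtained by requiring $H(\G^i)=0$ for $|i|\gg0$.
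\end{theorem*}

Recall that a map $f$ is a \emph{$P$-ghost} if $\Hom(P,f)=0$. Here is our substitute for approximability.

\begin{definitionintro}\label{def:nil}
We say that \emph{ghosts are topologically nilpotent} if for all integers $a\le n$ there are a compact object $P$ and an integer $N$ such that every composite of $N$ $P$-ghosts between objects of $\M_a$ factors through an object of $\M_n$.
\end{definitionintro}

The objects $P$ need not generate $\T$, and $N$ may depend on $a$ and $n$ in any way. A functor $H$ has \emph{finite radius} if all its elements are pulled back from objects of a single ball. We also use a variant of Rouquier's notion of a \emph{locally finitely presented} functor, see Definition \ref{def:lfp}. Suppose that $\T^c$ has finitely presented $\Hom$ modules over a coherent ring. Then a cohomological functor is locally finitely presented exactly when its values are finitely presented.

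\begin{theoremintro}[Theorem \ref{thm:main}]\label{intro:main}
Let $\T$ be as in Setup \ref{setup}, with a contracting metric on $\T^c$. Assume that ghosts are topologically nilpotent.
\begin{itemize}
\item $\Y$ is full on $\Tbar$. Its essential image consists of the locally finitely presented cohomological functors of finite radius.
\item $\Y$ is fully faithful on $\T^b_c$. Its essential image consists of those of the above functors which vanish on some ball.
\end{itemize}
\end{theoremintro}

The hypotheses hold for every category that is $\G$-quasiapproximable for a finite $\G$, so Theorem \ref{intro:main} contains the theorem of \cite{MR}. They are strictly weaker, see Example \ref{ex:nagata}. The same method describes the essential image for \emph{every} $\G$-quasiapproximable category.

\begin{theoremintro}[Theorem \ref{thm:quasi}]\label{intro:quasi}
Let $\T$ be $\G$-quasiapproximable, for any generating sequence $\G$. A cohomological functor $H$ on $\T^c$ is represented by an object of $\Tbar$ if and only if $H(\G^i)=0$ for $i\gg0$ and $H$ is finitely presented on each $\Sigma^j\G^i$.
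\end{theoremintro}

Weak approximability is not enough for these statements, see Example \ref{ex:prufer}. The next theorem, from which we deduce them, says exactly what must be asked of $H$ in general. It concerns the category $\Lf(\Sc)$ of colimits of Cauchy sequences, which equals $\Y(\Tbar)$ when $\Sc=\T^c$. The word ``almost'' means ``up to an arbitrarily small error'', see Definition \ref{def:small}.

\begin{theoremintro}[Theorem \ref{thm:criterion}]\label{intro:criterion}
Let $\Sc$ be an essentially small triangulated category with a metric, and let $H$ be a cohomological functor on $\Sc$. The following are equivalent.
\begin{enumerate}
\item $H$ is a direct summand of an object of $\Lf(\Sc)$.
\item $H\oplus\Sigma H\in\Lf(\Sc)$.
\item $H$ is countably presented and almost finitely presented.
\end{enumerate}
If the metric is separating, they hold if and only if $H$ is locally finitely presented and almost finitely generated. If it is contracting, they hold if and only if $H\in\Lf(\Sc)$.
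\end{theoremintro}

Thus the condition on the functor is necessary and sufficient. We do not claim that the condition on the category in Theorem \ref{intro:main} is necessary. We also settle when ``full'' can be improved to ``fully faithful'' in the theorem of \cite{MR}: this is possible for all $\T$ exactly when $R$ is a finite product of complete local rings, see Proposition \ref{prop:faithful}.

\subsection{Applications to algebraic geometry}
Write $\D^b(\Inj\text{-}\X)$ for the objects of $\D^b_{\coh}(\X)$ which are isomorphic to bounded complexes of injective quasicoherent sheaves.

\begin{theoremintro}[Theorem \ref{thm:stack}]\label{intro:stack}
Let $\X$ be an algebraic stack with finite diagonal, proper over a noetherian ring $R$. Let $\Y(F)$ be the restriction of $\Hom(-,F)$ to $\D^b_{\coh}(\X)$.
\begin{itemize}
\item $\Y$ is full on $\D^+_{\coh}(\X)$. Its essential image consists of the cohomological functors $H$ with finitely generated values such that, for each $K$, we have $H(\Sigma^jK)=0$ for $j\gg0$.
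\item If $\X$ is finite-dimensional, $\Y$ is an equivalence from $\D^b(\Inj\text{-}\X)$ to those of the above functors such that, for each $K$, we have $H(\Sigma^jK)=0$ for $|j|\gg0$.
\end{itemize}
\end{theoremintro}

This covers all proper schemes, algebraic spaces and Deligne--Mumford stacks. The cases obtained in \cite[Theorem 8.12 and Remark 8.15]{MR} are quasiexcellent, finite-dimensional and tame. The second assertion is false in infinite dimension, see Example \ref{ex:nagata}. In another direction, Theorem \ref{thm:perfect} extends Neeman's description of the cohomological functors on $\D^{\mathrm{perf}}(X)$ to an arbitrary commutative base ring.

\subsection{Related work}
Letz \cite{Letz} proved a version of the theorem of Bondal and Van den Bergh over graded rings. Chen, Sun and Zhang \cite{CSZ} proved a Brown--Comenetz dual of Neeman's theorem in the presence of a compact silting object. For exact linear functors between stable $\infty$-categories there are the kernel theorems of Ben-Zvi, Nadler and Preygel \cite{BNP} and of Rossanigo \cite{Ros}. The latter allows a non-noetherian base, and is the closest relative of Theorem \ref{thm:perfect}. Our functors take values in abelian groups and carry no enhancement.

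Several of our tools are borrowed. Towers which successively kill kernels come from \cite{BV,Rou}. Improving an approximation by a homotopy pushout, and passing through $H\oplus\Sigma^{2j+1}H$, are devices of \cite{Nee} which are also used in \cite{MR}. For the relation between ghosts and strong generation see \cite{Chr,OS}. Our small functors are a metric form of effaceable functors. The induction along a finite cover in \S\ref{sec:stacks} is in the spirit of the descent arguments of \cite{NeeStrong,Aoki}.

\section{Background and notation}\label{sec:background}

\begin{notation}
For classes of objects $\mathsf A,\mathsf B$ in a triangulated category, $\mathsf A\star\mathsf B$ consists of the middle terms of triangles $A\to K\to B\to\Sigma A$ with $A\in\mathsf A$ and $B\in\mathsf B$. We write $\smd$ for closure under direct summands. The class $\cop_N(\mathsf A)$ is the $N$-fold $\star$-product of the class of finite sums of objects of $\mathsf A$. We put $\langle G\rangle_N^{[a,b]}=\smd\cop_N\{\Sigma^{-i}G:a\le i\le b\}$. Omitting $N$ means taking the union over all $N$.

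A \emph{$\Pc$-ghost} is a map which is a $P$-ghost for all $P\in\Pc$. The \emph{ghost lemma} says that a composite of $N$ $\Pc$-ghosts is a ghost for $\smd\cop_N(\Pc)$. It follows by induction on $N$, compare \cite[Theorem 1.1]{Chr}.
\end{notation}

\begin{notation}
Let $\Sc$ be an essentially small triangulated category. We write $\Mod(\Sc)$ for the category of additive functors from $\Sc^{\mathrm{op}}$ to abelian groups, and $\Y:\Sc\to\Mod(\Sc)$ for the Yoneda embedding. If $\Sc$ is $R$-linear, this is also the category of $R$-linear functors to $R$-modules. Put $(\Sigma H)(K)=H(\Sigma^{-1}K)$. A functor is \emph{finitely} (resp.\ \emph{countably}) \emph{presented} if it is the cokernel of a map between finite (resp.\ countable) sums of representable functors.

We identify $x\in H(E)$ with a map $x:\Y(E)\to H$, and write $xf$ for $H(f)(x)$. The pairs $(E,x)$ form the category of \emph{objects over $H$}. The \emph{homotopy pushout} of $s:K'\to K$ and $h:K'\to E$ is the cone of $(s,-h):K'\to K\oplus E$. Parallel sides of the resulting square have isomorphic cones \cite[\S1.4]{NeeBook}. If $H$ is cohomological and $s,h$ are maps over $H$, then the whole square can be made a square over $H$.
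\end{notation}

\subsection{Metrics and completions}

\begin{definition}
A \emph{metric} on a triangulated category is a sequence $\{\M_n\}_{n\in\mathbb Z}$ of strictly full subcategories, called \emph{balls}. Each contains $0$ and is closed under extensions and direct summands, and
\[\Sigma^{-1}\M_{n+1}\cup\M_{n+1}\cup\Sigma\M_{n+1}\subseteq\M_n.\]
These are the extended good metrics of \cite{MR} whose balls are closed under summands. We call a metric
\begin{itemize}
\item \emph{separating} if every object lies in ${}^\perp\M_n$ for some $n$;
\item \emph{contracting} if every object lies in some ball, and for all $a,n$ there is $j\in\mathbb Z$ with $\Sigma^j\M_a\subseteq\M_n$.
\end{itemize}
A map is \emph{$n$-short} if its cone lies in $\M_n$. A sequence $E_1\to E_2\to\cdots$ is \emph{Cauchy} if, for each $n$, all but finitely many of its maps are $n$-short. Following \cite{NeeMetric}, $\Lf(\Sc)\subseteq\Mod(\Sc)$ consists of the functors $\colim\Y(E_i)$ for Cauchy sequences $E_*$.
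\end{definition}

By the octahedral axiom, $n$-short maps are closed under composition. They can also be pulled back. Given an $n$-short $s:L'\to L$ and any $g:K\to L$, the fibre $s':K'\to K$ of $K\to\Cone(s)$ is $n$-short, and $gs'$ factors through $s$.

\begin{setup}\label{setup}
Let $\T$ be a compactly generated triangulated category with a metric $\R$ whose balls are closed under coproducts. Assume that every compact object lies in ${}^\perp\R_n$ for some $n$. Equip $\T^c$ with the separating metric $\M_n=\R_n\cap\T^c$, and put
\[\Tbar=\bigcap_n\T^c\star\R_n,\qquad \T^b_c=\Tbar\cap\bigcup_n\M_n^\perp.\]
\end{setup}

The following is essentially contained in \cite[Lemmas 6.2 and 6.23]{MR}.

\begin{proposition}\label{prop:closure}
In Setup \ref{setup}, $\Tbar$ consists of the homotopy colimits of Cauchy sequences in $\T^c$. Its essential image under $\Y$ is $\Lf(\T^c)$. For $F=\hocolim E_i$ in $\Tbar$ and any $F'\in\T$ there is an exact sequence
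\[0\to{\lim}^1\Hom(\Sigma E_i,F')\to\Hom(F,F')\to\Hom(\Y(F),\Y(F'))\to0.\]
In particular, $\Y$ is full on $\Tbar$ and fully faithful on $\T^b_c$.
\end{proposition}
\begin{proof}
Let $F\in\Tbar$. Choose $n_1<n_2<\cdots$ and maps $E_i\to F$ with cone in $\R_{n_i}$, where $E_i$ is compact and lies in ${}^\perp\R_{n_{i+1}}$. Each of these maps factors through the next, and the octahedral axiom shows that $E_*$ is Cauchy. For compact $K$, the map $\Hom(K,E_i)\to\Hom(K,F)$ is bijective for $i\gg0$. Since $\Y(\hocolim E_i)=\colim\Y(E_i)$, we get $F\cong\hocolim E_i$.

Conversely, let $E_*$ be Cauchy. Choose $j$ so that $C_i=\Cone(E_j\to E_i)$ lies in $\M_{n+1}$ for all $i\ge j$. Compare the telescope of $E_*$ with that of the constant sequence $E_j$. The $3\times3$ lemma gives a map $E_j\to\hocolim E_i$ whose cone is the cone of an endomorphism of $\bigoplus C_i$, and hence lies in $\R_n$.

The displayed sequence is the Milnor sequence. If $F'\in\M_n^\perp$, its tower is eventually constant, so $\lim^1$ vanishes.
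\end{proof}

\subsection{Quasiapproximable categories}
We recall \cite[Definitions 3.8 and 4.2]{MR}. For full subcategories $\G^i\subseteq\T^c$, $i\in\mathbb Z$, and an interval $I$, put $\G^I_N=\smd\cop_N(\bigcup_{i\in I}\G^i)$ and $\G^I=\bigcup_N\G^I_N$. Allowing arbitrary coproducts in place of finite sums defines $\overline\G{}^I_N$. One calls $\G$ a \emph{generating sequence} if $\G^{(-\infty,\infty)}=\T^c$ and $\Sigma^{\pm1}\G^i\subseteq\G^{[i-1,i+1]}$. It is \emph{finite} if each $\G^i$ is finite. Put $\M^\G_n=\G^{(-\infty,-n]}$.

\begin{definition}\label{def:quasi}
A compactly generated category $\T$ is \emph{$\G$-quasiapproximable} if there are an integer $A>0$ and a metric $\R$, with $\R_i={}^\perp(\R_i^\perp)$, such that for all $i$:
\begin{enumerate}
\item[(0)] $\M_i^\G\subseteq\bigcup_{|j|\le A}\Sigma^j\M^\G_{i+1}$;
\item[(1)] $\M^\G_{i+A}\subseteq\R_i$;
\item[(2)] $\Hom(\G^n,\R_i)=0$ if $n+i\ge A$;
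\item[(3)] $\R_i\cap\Tbar\subseteq\overline\G{}_A^{[-A-i,A-i]}\star(\R_{i+1}\cap\Tbar)$.
\end{enumerate}
\end{definition}

Such a category is an instance of Setup \ref{setup}. We use (3) only through the following consequence.

\begin{lemma}[{\cite[Lemma 5.1]{MR}}]\label{lem:MR}
Let $\T$ be $\G$-quasiapproximable, $K\in\M_i$ and $m>0$. There is a triangle $E\to K\oplus L\to D\to\Sigma E$ with $E\in\G_{mA}^{[1-A-m-i,A-i]}$ and $D\in\G^{(-\infty,A-m-i]}$.
\end{lemma}

\subsection{On categories coming from algebraic geometry}\label{sec:schemes}
Let $Z$ be a quasicompact separated scheme and $G$ a compact generator of $\D_{\Qcoh}(Z)$. This category is approximable for the standard t-structure, and the closure of the compacts consists of the pseudocoherent complexes \cite[\S3]{Nee}. Hence it is $\G$-quasiapproximable for $\G^i=\{\Sigma^{-i}G\}$, by \cite[Theorem 4.14 and Proposition 5.3]{MR}. For noetherian $Z$ we need two more precise statements.
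\begin{enumerate}
\item[(S1)] There is $B>0$ such that, for all $m>0$ and $K\in\D^b_{\coh}(Z)^{\le0}$, there is a map $E\to K$ with $E\in\langle G\rangle_{mB}^{[1-m-B,B]}$ and cone in $\D^{\le-m}$. See \cite[\S2]{Nee} and \cite[Corollary 5.4]{MR}.
\item[(S2)] If $K\in\D^b_{\coh}(Z)$ is supported on a closed set $W$, then for each $m$ there is a map $Q\to K$ with cone in $\D^{\le-m}$, where $Q$ is perfect and supported on $W$. See \cite[Tag 08ES]{Stacks}, which extends \cite[Theorem 4.1]{LN}.
\end{enumerate}
If $K$ in (S1) is perfect, the map $E\to K$ splits for $m\gg0$. So $K\in\langle G\rangle^{(-\infty,B]}$.

\section{The functors in the completion}

Throughout this section, $\Sc$ is an essentially small triangulated category with a metric $\M$. We begin by extending the metric to functors.

\begin{definition}\label{def:small}
A functor $V\in\Mod(\Sc)$ is \emph{$n$-small} if for each $K$ and $v\in V(K)$ there is an $n$-short map $s:K'\to K$ with $vs=0$. It has \emph{finite radius} if it is $n$-small for some $n$. An \emph{$n$-equivalence} is a map with $n$-small kernel and cokernel. A functor $H$ is
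\begin{itemize}
\item \emph{almost finitely generated} if for each $n$ there is a map $\Y(E)\to H$ with $n$-small cokernel;
\item \emph{almost finitely presented} if for each $n$ there is an $n$-equivalence $V\to H$ with $V$ finitely presented;
\item \emph{almost representable} if for each $n$ there is an $n$-equivalence $\Y(E)\to H$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:small}
\begin{enumerate}
\item The $n$-small functors form a Serre subcategory, closed under filtered colimits. They vanish on ${}^\perp\M_n$. If $V$ is $n$-small, then $V$ and $\Sigma^{\pm1}V$ are $(n-1)$-small.
\item A cohomological functor $H$ is $n$-small if and only if each $\Y(K)\to H$ factors through $\Y(M)$ for some $M\in\M_n$. In particular, $\Y(K)$ is $n$-small if and only if $K\in\M_n$.
\item If $s$ is $n$-short, then $\Y(s)$ is an $(n-1)$-equivalence. If $\Y(s)$ is an $n$-equivalence, then $s$ is $(n-1)$-short.
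\end{enumerate}
\end{lemma}
\begin{proof}
In (1), closure under extensions holds because $n$-short maps compose. The vanishing holds because an $n$-short map to an object of ${}^\perp\M_n$ is a split epimorphism. The rest of (1) is immediate. For (2), an element killed by $s$ is pulled back from $\Cone(s)$. Conversely, an element pulled back along $K\to M$ is killed by the fibre of this map. For (3), use (1), (2) and the exact sequence
\begin{equation}\label{eq:cone}
0\to\coker\Y(s)\to\Y(\Cone(s))\to\Sigma\ker\Y(s)\to0.\qedhere
\end{equation}
\end{proof}

Let $\mathsf Q_n$ be the quotient of $\Mod(\Sc)$ by the $n$-small functors. The $n$-equivalences are the maps which become invertible in $\mathsf Q_n$.

\begin{lemma}\label{lem:cofinal}
Let $H$ be cohomological and almost representable. For any $n$, every map $V\to H$ with $V$ finitely presented factors through an $n$-equivalence $\Y(E')\to H$.
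\end{lemma}
\begin{proof}
Write $V=\coker\Y(f)$ and $K=\Cone(f)$. Since $H$ is cohomological, the map factors through some $y:\Y(K)\to H$. Choose an $(n+1)$-equivalence $x:\Y(E)\to H$. There are an $(n+1)$-short $s:K'\to K$ and a map $h:K'\to E$ with $ys=xh$. Let $(E',x')$ be their homotopy pushout over $H$. Then $y$ factors through $x'$. The map $E\to E'$ is $(n+1)$-short, so $x'$ is an $n$-equivalence.
\end{proof}

\begin{lemma}\label{lem:cauchy}
A functor $H$ lies in $\Lf(\Sc)$ if and only if it is cohomological, almost representable and countably presented. If the metric is separating, the last condition may be omitted.
\end{lemma}
\begin{proof}
Let $H=\colim\Y(E_i)$ with $E_*$ Cauchy. It is cohomological and countably presented. For $i\gg0$ the map $\Y(E_i)\to H$ is a filtered colimit of $n$-equivalences, hence an $n$-equivalence.

For the converse, write $H=\colim V_i$ for a sequence of finitely presented functors. By Lemma \ref{lem:cofinal}, $V_i\to H$ factors through a $k$-equivalence $\Y(E)\to H$, for any prescribed $k$. This in turn factors through some $V_j$. After increasing $j$, the composite $V_i\to V_j$ is the transition map. Inductively we get a sequence
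\[V_{i_1}\to\Y(E_1)\to V_{i_2}\to\Y(E_2)\to\cdots\]
with colimit $H$, in which $\Y(E_k)\to H$ is a $k$-equivalence. Then $\Y(E_k)\to\Y(E_{k+1})$ is a $k$-equivalence, so $E_*$ is Cauchy.

If the metric is separating, we instead choose $n_1<n_2<\cdots$ and $n_k$-equivalences $\Y(E_k)\to H$ with $E_k\in{}^\perp\M_{n_{k+1}}$. By Lemma \ref{lem:small}(1), each factors through the next, and at any given object they are eventually bijective. As before, $E_*$ is Cauchy.
\end{proof}

\begin{lemma}\label{lem:cone}
Let $u:E'\to E$ be a map in $\Sc$. Let $\alpha:\Y(E)\to H_1$ and $\beta:\Y(E')\to H_2$ be maps, with $H_1$ cohomological and $\alpha u=0$. Suppose they induce $n$-equivalences $\coker\Y(u)\to H_1$ and $\ker\Y(u)\to H_2$. Then there is an $(n-1)$-equivalence $\Y(\Cone(u))\to H_1\oplus\Sigma H_2$.
\end{lemma}
\begin{proof}
For the first component, extend $\alpha$ to $\Cone(u)$. For the second, compose $\Cone(u)\to\Sigma E'$ with $\Sigma\beta$. This maps the sequence \eqref{eq:cone} for $u$ to the split sequence with ends $H_1$ and $\Sigma H_2$. Now apply the five lemma in $\mathsf Q_{n-1}$.
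\end{proof}

The next result is the key step. It replaces an approximate idempotent by an actual cone.

\begin{proposition}\label{prop:idempotent}
For a cohomological functor $H$, consider the following conditions.
\begin{enumerate}
\item[(a)] $H$ is almost finitely presented.
\item[(b)] For each $n$ there is a map $g:(E,x)\to(E_1,x_1)$ over $H$ such that $\coker x$ and $\Y(g)(\ker x)$ are $n$-small.
\end{enumerate}
They are equivalent, and they imply that $H\oplus\Sigma^jH$ is almost representable for every odd $j$.
\end{proposition}
\begin{proof}
Given (b), the image $V$ of $\Y(g)$ is finitely presented. The map $x_1:V\to H$ has kernel $\Y(g)(\ker x)$ and cokernel $\coker x$, which proves (a). Conversely, let $V\to H$ be an $n$-equivalence with $V=\coker\Y(f)$ for some $f:K\to E$. Then $V$ is the image of $\Y(g)$ for $g:E\to\Cone(f)$. The element $x\in H(E)$ extends to the cone, which gives (b).

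Now take data as in (b). There are an $n$-short $s:E_1'\to E_1$ and a map $h:E_1'\to E$ with $x_1s=xh$. Pulling back gives an $n$-short $s':E'\to E$ and a map $g':E'\to E_1'$ with $sg'=gs'$. Put
\[u=s'-hg':E'\to E.\]
Then $xu=xs'-x_1gs'=0$.

We work in $\mathsf Q_{n-1}$ and omit $\Y$ on maps. There $s$ and $s'$ are invertible, and $u=(1-e)s'$ with $e=hs^{-1}g$. We have $xe=x$, and $e$ vanishes on $\ker x$ because $g$ does. So $1-e$ is a projection onto $\ker x$. Since $x$ is an epimorphism, it induces isomorphisms from both $\coker(1-e)$ and $\ker(1-e)$ to $H$. Lemma \ref{lem:cone}, with $\alpha=x$ and $\beta=xs'$, gives an $(n-2)$-equivalence $\Y(\Cone(u))\to H\oplus\Sigma H$. This proves the case $j=1$.

Next, let $H_0,H_1,H_2$ be cohomological functors such that $H_0\oplus H_1$ and $H_0\oplus H_2$ are almost representable. We claim that $H_1\oplus\Sigma H_2$ is too. Choose an $n$-equivalence $(\gamma,\beta):\Y(E')\to H_0\oplus H_2$. By Lemma \ref{lem:cofinal}, the map $(\gamma,0):\Y(E')\to H_0\oplus H_1$ factors as $(\gamma',\alpha)u$, with $(\gamma',\alpha):\Y(E)\to H_0\oplus H_1$ an $n$-equivalence. Then $\alpha u=0$, and in $\mathsf Q_n$ the map $u$ is $1\oplus0$. The claim follows from Lemma \ref{lem:cone}.

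Taking $(H_0,H_1,H_2)=(\Sigma^jH,H,\Sigma^{j+1}H)$ passes from $j$ to $j+2$. This proves the result for positive odd $j$. The negative case follows by shifting.
\end{proof}

For separating metrics, the relations can be controlled one object at a time. The following definition adapts \cite[\S4]{Rou}, where all shifts of an object are treated at once. It does not involve the metric.

\begin{definition}\label{def:lfp}
Let $\Pc$ be a class of objects. A cohomological functor $H$ is \emph{finitely presented on $\Pc$} if every $(E,x)$ over $H$ admits a map $g:(E,x)\to(E',x')$ over $H$ such that, for all $P\in\Pc$,
\begin{enumerate}
\item $x':\Hom(P,E')\to H(P)$ is surjective;
\item $gf=0$ for every $f:P\to E$ with $xf=0$.
\end{enumerate}
It is \emph{locally finitely presented} if it is finitely presented on each single object.
\end{definition}

\begin{lemma}\label{lem:lfp}
Let $H$ be a cohomological functor.
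\begin{enumerate}
\item If $H$ is finitely presented on two classes, then it is so on their union.
\item The objects $P$ such that $H$ is finitely presented on each $\Sigma^jP$ form a thick subcategory.
\item Suppose $\Sc$ is linear over a coherent ring $R$, with finitely presented $\Hom$ modules. Then $H$ is finitely presented on an object $P$ if and only if $H(P)$ is a finitely presented $R$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), apply the definition twice and compose.

For (2), consider diagrams of abelian groups indexed by the objects over $H$. Call a diagram null if every $(E,x)$ is the source of a map which induces zero on it. The null diagrams form a Serre subcategory. Now $H$ is finitely presented on $P$ exactly when the map from the diagram $(E,x)\mapsto\Hom(P,E)$ to the constant diagram $H(P)$ has null kernel and cokernel. Both diagrams are cohomological in $P$, so the five lemma in the quotient category proves (2).

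For (3), let $H(P)$ be finitely presented and take any $(E,x)$. The kernel of $\Hom(P,E)\to H(P)$ is finitely generated, as $R$ is coherent. Its generators give a map $P^r\to E$, and $x$ extends to the cone. Adding one copy of $P$ for each generator of $H(P)$ gives the required $E'$. Conversely, given any $(E,x)$ we may first arrange that $x$ is surjective at $P$. For $g$ as in the definition, $H(P)$ is then isomorphic to the image of $\Hom(P,g)$, which is finitely presented.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a cohomological functor $H$ on $\Sc$, the following are equivalent.
\begin{enumerate}
\item $H$ is a direct summand of an object of $\Lf(\Sc)$.
\item $H\oplus\Sigma H\in\Lf(\Sc)$.
\item $H$ is countably presented and almost finitely presented.
\end{enumerate}
They imply that $H$ is finitely presented on every ${}^\perp\M_n$. If the metric is separating, they are equivalent to
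\begin{enumerate}
\item[(4)] $H$ is locally finitely presented and almost finitely generated.
\end{enumerate}
If the metric is contracting, they imply that $H$ has finite radius, and they are equivalent to
\begin{enumerate}
\item[(5)] $H\in\Lf(\Sc)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{prop:idempotent} and Lemma \ref{lem:cauchy} give (3)$\Rightarrow$(2). The implications (2)$\Rightarrow$(1) and (5)$\Rightarrow$(1) are trivial.

Assume (1), say $H\oplus H'\in\Lf(\Sc)$. By Lemma \ref{lem:cauchy}, $H$ is countably presented and almost finitely generated. Given $(E,x)$ and $n$, Lemma \ref{lem:cofinal} gives a factorisation $(x,0)=(x_1,x_1')g$, where $(x_1,x_1'):\Y(E_1)\to H\oplus H'$ is an $n$-equivalence. Then $\coker x_1$ is $n$-small. So is $\Y(g)(\ker x)$, which is contained in $\ker(x_1,x_1')$. Both therefore vanish on ${}^\perp\M_n$, so $H$ is finitely presented on this class. Starting from an $x$ with $n$-small cokernel gives Proposition \ref{prop:idempotent}(b). This proves (3), and also (4) if the metric is separating.

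Assume that the metric is separating and (4) holds. To prove (2) it suffices, by Lemma \ref{lem:cauchy}, to verify Proposition \ref{prop:idempotent}(b). Choose $x:\Y(E)\to H$ with $n$-small cokernel. Choose $m>n$ with $E\in{}^\perp\M_m$, and then $y:\Y(D)\to H$ with $m$-small cokernel. We have $x=yl$ for some $l:E\to D$. As $H$ is finitely presented on $E$, there is a map $k:(D,y)\to(E_1,x_1)$ with $k\theta=0$ for all $\theta:E\to D$ satisfying $y\theta=0$. We show that $g=kl$ has the required property.

Let $f:K\to E$ satisfy $xf=0$, and let $q:E\to C$ be its cone. Then $x=zq$ for some $z\in H(C)$. There are an $m$-short $s:C'\to C$ and a map $h:C'\to D$ with $zs=yh$. Since $E\in{}^\perp\M_m$, we can write $q=sq'$. Now
\[y(l-hq')=x-zsq'=0,\]
so $g=khq'$. On the other hand $sq'f=qf=0$, so $q'f$ factors through $\Sigma^{-1}\Cone(s)\in\M_n$. Hence $gf$ factors through an object of $\M_n$, and is killed by an $n$-short map. Thus $\Y(g)(\ker x)$ is $n$-small.

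Finally, assume that the metric is contracting and (3) holds. Choose $\Y(E)\to H$ with $0$-small cokernel, and $a\le0$ with $E\in\M_a$. Then $H$ is $a$-small. Given $n$, some shift of $\M_a$ lies in $\M_{n+1}$. So $\Sigma^j\M_a\subseteq\M_n$ for some odd $j$, and the projection $H\oplus\Sigma^jH\to H$ is an $n$-equivalence. By Proposition \ref{prop:idempotent}, $H$ is almost representable. Lemma \ref{lem:cauchy} gives (5).
\end{proof}

\section{Representability results}

\subsection{The results}
By Theorem \ref{thm:criterion}, what remains is to prove that a given functor is almost finitely generated. This is where ghosts enter.

\begin{proposition}\label{prop:ghost}
Let $\Sc$ be an essentially small triangulated category with a metric $\M$, and $\Pc$ a class of objects. Suppose every composite of $N$ $\Pc$-ghosts between objects of $\M_{a-1}$ factors through an object of $\M_n$. Let $H$ be an $a$-small cohomological functor which is finitely presented on $\Pc\cup\Sigma^{-1}\Pc$. Then there is a map $\Y(E)\to H$ with $n$-small cokernel.
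\end{proposition}
\begin{proof}
Call a map over $H$ a \emph{refinement} if its target lies in $\M_a$ and it satisfies Definition \ref{def:lfp} for $\Pc\cup\Sigma^{-1}\Pc$. Every object over $H$ has a refinement: apply that definition, and then Lemma \ref{lem:small}(2). A refinement precomposed with any map over $H$ is again a refinement. Fix refinements
\[0=E_0\to E_1\to\cdots\to E_{2N}.\]
We show that $E=E_{2N}$ works.

Let $y\in H(K)$, and choose a refinement $K\to K_0$ of $(K,y)$. Starting with $e_0:0\to K_0$, we construct a map of sequences $e_i:E_i\to K_i$ over $H$. To do so, let $K_{i+1}$ be a refinement of the homotopy pushout of $K_i\leftarrow E_i\to E_{i+1}$. Then $K_i\to K_{i+1}$ is a refinement. The cones $C_i=\Cone(e_i)$ lie in $\M_{a-1}$. Choose maps $C_i\to C_{i+1}$ which complete the squares to maps of triangles.

We claim that $C_i\to C_{i+2}$ is a $\Pc$-ghost. Let $\phi:P\to C_i$ with $P\in\Pc$. The induced map $\Sigma^{-1}P\to E_i$ is killed by $e_i$. So it maps to zero in $H$, and hence in $E_{i+1}$. The image of $\phi$ in $C_{i+1}$ therefore lifts to some $\theta:P\to K_{i+1}$. Since $\Hom(P,E_{i+1})\to H(P)$ is surjective, we can alter the lift so that it maps to zero in $H(P)$. Then $\theta$ maps to zero in $K_{i+2}$, which proves the claim.

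It follows that $K\to C_0\to C_{2N}$ factors through an object of $\M_n$. So it is killed by an $n$-short map $s:K'\to K$. Then $K'\to K_{2N}$ lifts to $E_{2N}$, and $ys$ lies in the image of $\Y(E_{2N})\to H$.
\end{proof}

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, assume that $\M$ is contracting and that ghosts are topologically nilpotent (Definition \ref{def:nil}).
\begin{enumerate}
\item $\Y$ is full on $\Tbar$. Its essential image consists of the locally finitely presented cohomological functors of finite radius.
\item $\Y$ is fully faithful on $\T^b_c$. Its essential image consists of the functors in (1) which vanish on some $\M_n$.
\end{enumerate}
If $\T^c$ has finitely presented $\Hom$ modules over a coherent ring, then ``locally finitely presented'' may be replaced by ``with finitely presented values''.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:closure}, for (1) we only have to identify $\Lf(\T^c)$. Its objects have the stated properties by Theorem \ref{thm:criterion}. Conversely, a functor with these properties is almost finitely generated by Lemma \ref{lem:lfp}(1) and Proposition \ref{prop:ghost}. So it lies in $\Lf(\T^c)$ by Theorem \ref{thm:criterion}. Part (2) follows from (1), Proposition \ref{prop:closure} and the definition of $\T^b_c$. The last assertion is Lemma \ref{lem:lfp}(3).
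\end{proof}

We now check the hypotheses for quasiapproximable categories.

\begin{lemma}\label{lem:quasi}
Let $\T$ be $\G$-quasiapproximable.
\begin{enumerate}
\item $\M^\G_{i+A}\subseteq\M_i\subseteq\M^\G_{i-A}$ for all $i$, and $\M$ is contracting.
\item A cohomological functor $H$ has finite radius if and only if $H(\G^i)=0$ for $i\gg0$.
\item For $a\le n$ there are an integer $N$ and a finite union $\Pc$ of the $\G^i$ such that every composite of $N$ $\Pc$-ghosts between objects of $\M_a$ factors through an object of $\M_n$.
\end{enumerate}
In particular, if $\G$ is finite then ghosts are topologically nilpotent.
\end{lemma}
\begin{proof}
The inclusions in (1) come from Definition \ref{def:quasi}(1) and Lemma \ref{lem:MR}. For each $i$ there is a single $j$ with $\M^\G_i\subseteq\Sigma^j\M^\G_{i+1}$. Otherwise the sum of one counterexample for each $|j|\le A$ would contradict Definition \ref{def:quasi}(0). By iteration $\M^\G$ is contracting, and hence so is $\M$.

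For (2), an $a$-small functor vanishes on $\G^i\subseteq{}^\perp\M_a$ for $i\ge A-a$. Conversely, suppose $H(\G^i)=0$ for $i\ge b$, and let $y\in H(K)$. Choose $i$ with $K\in\M_i$ and $m=1-A-i-b>0$. In the triangle of Lemma \ref{lem:MR} we have $H(E)=0$, so $y$ is pulled back from $D$. This object lies in $\G^{(-\infty,2A+b-1]}\subseteq\M_{1-3A-b}$, a ball which does not depend on $y$.

For (3), apply Lemma \ref{lem:MR} with $i=a$ and $m=n-a+2A$, so that $D\in\M_n$. Let $N=mA$, and let $\Pc$ be the union of the $\G^j$ with $1-A-m-a\le j\le A-a$. If $f:K\to K'$ is a composite of $N$ $\Pc$-ghosts, then $(f,0):K\oplus L\to K'$ vanishes on $E$ by the ghost lemma. So $f$ factors through $D$.
\end{proof}

By (1) and Proposition \ref{prop:closure}, the categories $\Tbar$ and $\T^b_c$ depend only on $\G$, and agree with those of \cite{MR}.

\begin{theorem}\label{thm:quasi}
Let $\T$ be $\G$-quasiapproximable for an arbitrary generating sequence $\G$. Then $\Y$ is full on $\Tbar$ and fully faithful on $\T^b_c$. A cohomological functor $H$ lies in the essential image of $\Tbar$ (resp.\ $\T^b_c$) if and only if it is finitely presented on each $\Sigma^j\G^i$, and $H(\G^i)=0$ for $i\gg0$ (resp.\ $|i|\gg0$).
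\end{theorem}
\begin{proof}
We again use Proposition \ref{prop:closure}. Each $\Sigma^j\G^i$ is contained in some ${}^\perp\M_n$. So the conditions for $\Tbar$ are necessary, by Theorem \ref{thm:criterion} and Lemma \ref{lem:quasi}. If they hold, then $H$ is locally finitely presented by Lemma \ref{lem:lfp}(2). It is almost finitely generated by Lemmas \ref{lem:lfp}(1) and \ref{lem:quasi} and Proposition \ref{prop:ghost}. Theorem \ref{thm:criterion} then gives $H\in\Lf(\T^c)$. Finally, by Lemma \ref{lem:quasi}(1), $H$ vanishes on a ball if and only if $H(\G^i)=0$ for $i\ll0$.
\end{proof}

\subsection{Limits of the results}

\begin{example}\label{ex:prufer}
Let $k$ be a field, and let $\T\subseteq\D(k[t])$ consist of the complexes with $t$-power torsion cohomology. Put $\R_n=\T\cap\D^{\le-n}$. This category is weakly approximable in the sense of \cite{Nee}, with compact generator $k$, and the objects of $\Tbar$ have finitely generated cohomology; see \cite[\S2.3]{MR}. Its compact objects have finite-dimensional $\Hom$ spaces. For $I=k[t^{\pm1}]/k[t]$, the space $\bigoplus_j\Hom(\Sigma^jk,I)$ is one-dimensional. Nevertheless $\Y(I)$ is not represented by any $F\in\Tbar$, as Proposition \ref{prop:closure} would then give $F\cong I$.
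\end{example}

The ring-theoretic part of the next proof, on the vanishing of $\lim^1$, is classical; see \cite{Jen}.

\begin{proposition}\label{prop:faithful}
For a commutative noetherian ring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is a finite product of complete local rings.
\item $\Y$ is fully faithful on $\Tbar$ for every $R$-linear $\T$ as in Setup \ref{setup} with finitely generated $\Hom$ modules between compact objects.
\item $\Y$ is faithful on $\Tbar$ for the approximable category $\T=\D(R[\epsilon]/\epsilon^2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (1). Every tower of finitely generated modules is the Matlis dual of a direct system, so its $\lim^1$ vanishes. The modules $\Hom(K,F')$ with $K\in\T^c$ and $F'\in\Tbar$ are finitely generated. Proposition \ref{prop:closure} gives (2), and (2) implies (3).

Assume (3), and let $M_0\leftarrow M_1\leftarrow\cdots$ be a tower of finitely generated $R$-modules. Let $F'$ be the complex with $M_i\otimes_RR[\epsilon]/\epsilon^2$ in degree $-i$, whose differential is $\epsilon$ times the transition map. Let $F$ be the same complex for the constant tower $R$, and $E_i\subseteq F$ its part in degrees $[-i,0]$. Reducing the component in degree $-i$ modulo $\epsilon$ defines a surjection of towers $\Hom(E_i,F')\to M_i$. Proposition \ref{prop:closure}, applied to $F$ and $\Sigma F'$, gives $\lim^1\Hom(E_i,F')=0$. Hence $\lim^1M_i=0$.

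It follows that $R\to\lim R/I_i$ is surjective for every descending sequence of ideals $I_i$. Take $I_i=\mathfrak p+\mathfrak m^i$, for a prime $\mathfrak p$ and a maximal ideal $\mathfrak m\supseteq\mathfrak p$. By Krull's intersection theorem, $R/\mathfrak p$ equals its $\mathfrak m$-adic completion, so it is local. As there are finitely many minimal primes, $R$ is semilocal. Taking the powers of the Jacobson radical now gives (1).
\end{proof}

\section{Applications of the representability theorems}

\subsection{Perfect complexes over an arbitrary ring}
The hypothesis of the next theorem holds for every proper, flat, finitely presented scheme over any ring \cite[Tag 0B91]{Stacks}. It also holds for every proper scheme over a noetherian ring, which is the case treated in \cite{Nee}.

\begin{theorem}\label{thm:perfect}
Let $X$ be a quasicompact separated scheme over a commutative ring $R$, such that $\mathbf R\Gamma(X,Q)$ is pseudocoherent over $R$ for every perfect $Q$. Let $G$ be a compact generator of $\D_{\Qcoh}(X)$. For a cohomological functor $H$ on $\D^{\mathrm{perf}}(X)$, the following are equivalent.
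\begin{enumerate}
\item $H$ is represented by a pseudocoherent complex on $X$.
\item The functor $L\mapsto H(G\otimes^{\mathbf L}_RL)$ on $\D^{\mathrm{perf}}(R)$ is represented by a pseudocoherent complex of $R$-modules.
\end{enumerate}
If $R$ is coherent, they hold if and only if the modules $H(\Sigma^{-i}G)$ are finitely presented, and vanish for $i\gg0$.
\end{theorem}
\begin{proof}
Put $\Phi(L)=G\otimes_R^{\mathbf L}L$. For $F$ pseudocoherent, $\Y(F)\circ\Phi$ is represented by $\mathbf R\Gamma(X,G^\vee\otimes^{\mathbf L}F)$. This complex is pseudocoherent, since $F$ is approximated by perfect complexes and $\mathbf R\Gamma$ has finite cohomological dimension. So (1) implies (2).

Assume (2). Then $H(\Sigma^{-i}G)=0$ for $i\gg0$. By Theorem \ref{thm:quasi} it suffices to show that $H$ is finitely presented on $\Phi(P)$ for each $P=\Sigma^jR$. Let $x\in H(E)$. Both $H\circ\Phi$ and $\Y(E)\circ\Phi$ are represented by pseudocoherent complexes. So they are locally finitely presented, by Theorem \ref{thm:main} for $\D(R)$.

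Choose $v:\Phi(L)\to E$ such that every map $\Phi(P)\to E$ is $v\Phi(l)$ for some $l:P\to L$. Choose $g:(L,xv)\to(L',y)$ as in Definition \ref{def:lfp}, for the functor $H\circ\Phi$ and the object $P$. Let $(E',x')$ be the homotopy pushout of $v$ and $\Phi(g)$ over $H$. Since $y$ factors through $x'$, the latter is surjective at $\Phi(P)$. If $xv\Phi(l)=0$ then $gl=0$, so $v\Phi(l)$ maps to zero in $E'$. This proves (1).

The last assertion follows from Theorem \ref{thm:quasi} and Lemma \ref{lem:lfp}(3).
\end{proof}

\subsection{Proper algebraic stacks}\label{sec:stacks}
Let $\X$ be an algebraic stack with finite diagonal, proper over a noetherian ring $R$. We use the following known facts.
\begin{itemize}
\item There is a finite surjection $p:Z\to\X$ from a scheme \cite[Theorem 2.7]{EHKV}. The scheme $Z$ is then proper over $R$.
\item $\Qcoh(\X)$ is a locally noetherian Grothendieck category \cite[Proposition 15.4]{LMB}, and $\D^+(\Qcoh(\X))\simeq\D^+_{\Qcoh}(\X)$ \cite[Theorem C.1]{HNR}.
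\item The homotopy category $\T=\mathbf K(\Inj\text{-}\X)$ of injective quasicoherent sheaves is compactly generated. Injective resolutions identify $\D^b_{\coh}(\X)$ with $\T^c$ \cite[Proposition 2.3]{Kra}.
\item Coherent sheaves on $\X$ have finitely generated cohomology modules \cite[Theorem 1.2]{Ols}. Hence the $\Hom$ modules of $\T^c$ are finitely generated.
\end{itemize}
Let $\R_n\subseteq\T$ consist of the injective resolutions of objects of $\D^{\ge n}$. This is an instance of Setup \ref{setup}, and the metric $\M_n=\D^b_{\coh}(\X)^{\ge n}$ is contracting. Truncation shows that $\Tbar=\D^+_{\coh}(\X)$. Baer's criterion shows that $\T^b_c=\D^b(\Inj\text{-}\X)$, as in \cite[Lemma 8.5]{MR}.

Fix a smooth surjection $u:\Spec\Lambda\to\X$. We call $\X$ \emph{finite-dimensional} if $\Lambda$ can be chosen of finite Krull dimension; then $Z$ has finite dimension too. Let $v:\Spec\Lambda'\to Z$ be the pullback of $u$, and let $G$ be a compact generator of $\D_{\Qcoh}(Z)$.

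The exact functor $p_*$ on quasicoherent sheaves has a right adjoint $p^\flat$, with $v^*p^\flat=\Hom_\Lambda(\Lambda',u^*-)$. Its derived functor $p^!$ is right adjoint to $p_*$ on bounded below complexes, and
\begin{equation}\label{eq:basechange}
v^*p^!\cong\mathbf R\!\Hom_\Lambda(\Lambda',u^*-).
\end{equation}
To see this we need $\Ext^j_\Lambda(\Lambda',u^*I)=0$ for $j>0$ and $I$ injective. Now $I$ is a summand of $u_*J$ for an injective $\Lambda$-module $J$. Let $q_1,q_2$ be the flat projections from the affine scheme $\Spec\Lambda\times_\X\Spec\Lambda$. We have $u^*u_*J=q_{1*}q_2^*J$ and $q_1^*\Lambda'\cong q_2^*\Lambda'$. Therefore $\Ext^j_\Lambda(\Lambda',u^*u_*J)\cong q_2^*\Ext^j_\Lambda(\Lambda',J)=0$. In particular, \eqref{eq:basechange} shows that $p^!$ preserves $\D^+_{\coh}$.

\begin{proposition}\label{prop:stackghost}
Ghosts are topologically nilpotent in $\mathbf K(\Inj\text{-}\X)$.
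\end{proposition}
\begin{proof}
By shifting we may take $a=0$. Call an additive functor on $\M_0$ \emph{negligible} if, for some compact $P$ and some $N$, it kills all composites of $N$ $P$-ghosts. If $\Psi'\to\Psi\to\Psi''$ is exact and the outer terms are negligible, then so is $\Psi$: use $P'\oplus P''$ and $N'+N''$.

First, $\tau^{\le j}p^!$ is negligible for each $j$. By (S1) there are an integer $N$ and a finite sum $G'$ of shifts of $G$, depending only on $j$, with the following property. For every $K\in\M_0$ there is a triangle
\[E\to\tau^{\le j}p^!K\to D\to\Sigma E,\qquad E\in\smd\cop_N\{G'\},\quad D\in\D^{\le-1}.\]
Let $f:K\to K'$ be a composite of $N$ $p_*G'$-ghosts. By adjunction, $p^!f$ is a composite of $N$ $G'$-ghosts. So $\tau^{\le j}p^!K\to p^!K'$ vanishes on $E$ and factors through $D$. It is zero because $p^!K'\in\D^{\ge0}$. Hence $\tau^{\le j}p^!f=0$.

Next, let $\mathcal C$ be the class of finite $\Lambda$-modules $M$ such that $K\mapsto\Hom(M,\Sigma^ju^*K)$ is negligible for every $j$. It is closed under summands, and it has the two-out-of-three property for short exact sequences. It contains every finite $\Lambda'$-module $M$, since by \eqref{eq:basechange}
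\[\Hom_{\D(\Lambda)}(M,\Sigma^ju^*K)\cong\Hom_{\D(\Lambda')}(M,\Sigma^jv^*\tau^{\le j}p^!K).\]
Suppose $\mathfrak p$ is maximal among the primes with $\Lambda/\mathfrak p\notin\mathcal C$, and let $\mathfrak q\subseteq\Lambda'$ be a prime over it. For some $r>0$ there is an injection $(\Lambda/\mathfrak p)^r\to\Lambda'/\mathfrak q$ with torsion cokernel. This cokernel is filtered by modules $\Lambda/\mathfrak p'$ with $\mathfrak p'\supsetneq\mathfrak p$, so it lies in $\mathcal C$. Then $\Lambda/\mathfrak p\in\mathcal C$, a contradiction. Thus $\mathcal C$ contains all finite modules. Taking $M=\Lambda$ shows that each cohomology functor $\Hc^j$ is negligible.

Finally, if $f:K\to K'$ has $\Hc^j(f)=0$, then $\tau^{\le j}f$ factors through $\tau^{\le j-1}K'$. So a composite of $n$ maps in $\M_0$, each zero on $\Hc^0,\dots,\Hc^{n-1}$, vanishes on the truncation $\tau^{\le n-1}K$ of its source. It therefore factors through $\tau^{\ge n}K\in\M_n$.
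\end{proof}

To apply Theorem \ref{thm:main} we must turn vanishing on each object into uniform vanishing. As no classical generator is available, we use noetherian induction. For a closed subset $W\subseteq|\X|$, let $\coh_W$ be the category of coherent sheaves supported in $W$. Let $\coh_{<W}\subseteq\coh_W$ consist of those whose support contains no generic point of $W$. We will use that
\begin{equation}\label{eq:counit}
p_*p^\flat M\to M\quad\text{is nonzero for every nonzero coherent sheaf }M.
\end{equation}
Indeed $\Lambda'$ has full support, so $\Hom_\Lambda(\Lambda',u^*M)$ has the same associated primes as $u^*M$. Thus $p^\flat M\ne0$, and the counit is adjoint to its identity map.

\begin{lemma}\label{lem:devissage}
Let $H$ be a cohomological functor on $\D^b_{\coh}(\X)$, and $\sigma\in\{1,-1\}$. Suppose that for each $M\in\coh_W$ we have $H(\Sigma^{\sigma j}M)=0$ for $j\gg0$. If this vanishing is uniform on $\coh_{<W}$, then it is uniform on $\coh_W$.
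\end{lemma}
\begin{proof}
The total length of $u^*M$ at the generic points of $u^{-1}W$ is additive, and vanishes exactly on $\coh_{<W}$. So all objects of $\coh_W/\coh_{<W}$ have finite length.

This quotient has finitely many simple objects. By \eqref{eq:counit} and noetherianity, each $M\in\coh_W$ has a finite filtration by quotients of sheaves $p_*M'$, with $M'$ coherent and supported in $p^{-1}W$. Each $M'$ has a finite filtration by ideal sheaves on integral closed subschemes $V\subseteq p^{-1}W$ \cite[Tag 01YF]{Stacks}. We have $p_*\Oc_V\in\coh_{<W}$ unless the generic point of $V$ lies over a generic point of $W$. This happens for finitely many $V$, as $p$ is finite. Every simple object is a composition factor of one of these finitely many $p_*\Oc_V$.

By the uniform vanishing on $\coh_{<W}$, for $j\gg0$ the functor $H(\Sigma^{\sigma j}-)$ inverts every map in $\coh_W$ with kernel and cokernel in $\coh_{<W}$. So it factors through the quotient. For $j\gg0$ it kills the finitely many simple objects. Being half exact, it then kills $\coh_W$.
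\end{proof}

\begin{lemma}\label{lem:uniform}
Let $H$ be a cohomological functor on $\D^b_{\coh}(\X)$.
\begin{enumerate}
\item If for each $K$ we have $H(\Sigma^jK)=0$ for $j\gg0$, then $H$ has finite radius.
\item Suppose that for each $K$ we have $H(\Sigma^{-j}K)=0$ for $j\gg0$. Suppose also that $H(\Sigma^{-j}p_*M')=0$ for all $j\ge c$ and all coherent $M'$ on $Z$. Then $H$ vanishes on $\M_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Every perfect $Q\in\D^{\le0}$ on $Z$ lies in $\langle G\rangle^{(-\infty,B]}$. So there is $c$ with $H(\Sigma^jp_*Q)=0$ for all such $Q$ and all $j\ge c$. We claim that $H(\Sigma^jM)=0$ for all coherent $M$ and $j\ge c$. Granting this, every element of $H(K)$ is pulled back from $\tau^{\ge1-c}K$, so $H$ is $(1-c)$-small.

Suppose the claim fails, and let $W$ be a minimal closed set such that it fails on $\coh_W$. By Lemma \ref{lem:devissage} there is a largest $d\ge c$ for which $H(\Sigma^d-)$ is nonzero on $\coh_W$. By noetherianity we can choose $M\in\coh_W$ with $H(\Sigma^dM)\ne0$, such that $H(\Sigma^d-)$ kills every proper quotient of $M$.

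By (S2) there is a map $Q\to p^\flat M$ with cone in $\D^{\le-1}$, where $Q$ is perfect and supported in $p^{-1}W$. Then $Q\in\D^{\le0}$, and by \eqref{eq:counit} the induced map $p_*Q\to M$ is nonzero on $\Hc^0$. Its cone $C$ lies in $\D^{\le0}$ and is supported in $W$, and $\Hc^0(C)$ is a proper quotient of $M$. Hence $H(\Sigma^dC)=0$. Since also $H(\Sigma^dp_*Q)=0$, we get $H(\Sigma^dM)=0$, a contradiction.

(2) We must show that $H(\Sigma^{-j}M)=0$ for all coherent $M$ and $j\ge c$. If not, choose a minimal $W$ as before, and the largest $d\ge c$ with $H(\Sigma^{-d}-)$ nonzero on $\coh_W$. The class of sheaves in $\coh_W$ killed by this functor is closed under extensions. By the maximality of $d$, it is closed under subsheaves. It contains $\coh_{<W}$, and it contains $p_*p^*M$ for each $M\in\coh_W$.

Let $M$ be a coherent sheaf on the reduced closed substack with support $W$. At a generic point $\mathfrak p$ of $u^{-1}W$, the stalk of $u^*M$ is a vector space over $k(\mathfrak p)$, and $k(\mathfrak p)\to\Lambda'\otimes_\Lambda k(\mathfrak p)$ is injective. So the kernel of $M\to p_*p^*M$ lies in $\coh_{<W}$, and $H(\Sigma^{-d}M)=0$. Every object of $\coh_W$ is a finite extension of such sheaves, a contradiction.
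\end{proof}

\begin{theorem}\label{thm:stack}
Let $\X$ be an algebraic stack with finite diagonal, proper over a noetherian ring $R$.
\begin{enumerate}
\item $\Y$ is full on $\D^+_{\coh}(\X)$. Its essential image consists of the cohomological functors $H$ on $\D^b_{\coh}(\X)$ with finitely generated values such that, for each $K$, we have $H(\Sigma^jK)=0$ for $j\gg0$.
\item If $\X$ is finite-dimensional, $\Y$ is an equivalence from $\D^b(\Inj\text{-}\X)$ to the functors in (1) such that, for each $K$, we have $H(\Sigma^jK)=0$ for $|j|\gg0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The stated conditions are clearly necessary. Part (1) follows from Theorem \ref{thm:main}, Proposition \ref{prop:stackghost} and Lemma \ref{lem:uniform}(1).

For (2), let $H$ be as stated. By (1) we have $H=\Y(F)$ with $F\in\D^+_{\coh}(\X)$. By Theorem \ref{thm:main}(2) it suffices to find an integer $c$ as in Lemma \ref{lem:uniform}(2).

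A complex $C\in\D^+_{\coh}(Z)$ with $\Hom(\Sigma^{-j}G,C)=0$ for $j\gg0$ is bounded. Indeed, (S1) applied to $\tau^{\le j}C$ gives a map to $C$ from an object of $\langle G\rangle^{[j-B,j+B]}$ which is surjective on $\Hc^j$. For $j\gg0$ this map is zero. For any coherent $M'$ on $Z$, this applies to $C=\mathbf R\mathcal Hom(M',p^!F)$, because
\[\Hom(\Sigma^{-j}G,C)=H(\Sigma^{-j}p_*(G\otimes^{\mathbf L}M')).\]
Taking $M'=\Oc_Z$ gives $p^!F\in\D^{\le s}$ for some $s$. Taking the structure sheaf of the closure of a point $z$ gives $\Ext^j(k(z),(p^!F)_z)=0$ for $j\gg0$. So $(p^!F)_z$ has finite injective dimension. By the Bass formula for complexes, this dimension is at most $s+\operatorname{depth}\Oc_{Z,z}$; see \cite[Appendix]{LWC} for both facts.

Hence $\mathbf R\mathcal Hom(M',p^!F)\in\D^{\le s+\dim Z}$ for all coherent $M'$. By Grothendieck vanishing, $c=s+2\dim Z+1$ has the required property.
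\end{proof}

\begin{example}\label{ex:nagata}
Let $\X=\Spec R$, where $R$ is a regular noetherian ring of infinite Krull dimension, such as Nagata's \cite[Appendix, Example 1]{Nag}. Every finite $R$-module has finite projective dimension, but these dimensions are unbounded. So $\Y(R)$ satisfies the vanishing condition in Theorem \ref{thm:stack}(2), although $R$ has infinite injective dimension. Thus the dimension hypothesis in that part cannot be removed.

Ghosts are topologically nilpotent here, by Proposition \ref{prop:stackghost}. But with this metric $\T$ is not $\G$-quasiapproximable for any finite $\G$. Otherwise, apply Lemma \ref{lem:MR} to a finite module $M$, with $i=0$ and $m=2A+1$. Then $D\in\D^{\ge1}$, so $\Hom(M,D)=0$ and $M$ is a summand of $E\in\G^{[-3A,A]}$. This would bound the projective dimensions of all finite modules.
\end{example}

\begin{thebibliography}{99}

\bibitem{Aoki} K.~Aoki, \emph{Quasiexcellence implies strong generation}, J. Reine Angew. Math. \textbf{780} (2021).

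\bibitem{BNP} D.~Ben-Zvi, D.~Nadler and A.~Preygel, \emph{Integral transforms for coherent sheaves}, J. Eur. Math. Soc. \textbf{19} (2017).

\bibitem{BV} A.~Bondal and M.~Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem{CSZ} X.~Chen, Y.~Sun and Y.~Zhang, \emph{Triangulated categories with a compact silting object, Brown--Comenetz duality and Brown representability theorems}, arXiv:2602.14383.

\bibitem{Chr} J.~D.~Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998).

\bibitem{LWC} L.~W.~Christensen, \emph{Gorenstein dimensions}, Lecture Notes in Math. 1747, Springer, 2000.

\bibitem{EHKV} D.~Edidin, B.~Hassett, A.~Kresch and A.~Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001).

\bibitem{HNR} J.~Hall, A.~Neeman and D.~Rydh, \emph{One positive and two negative results for derived categories of algebraic stacks}, J. Inst. Math. Jussieu \textbf{18} (2019).

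\bibitem{Jen} C.~U.~Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

\bibitem{Kra} H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. \textbf{141} (2005).

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Letz} J.~C.~Letz, \emph{Brown representability for triangulated categories with a linear action by a graded ring}, Arch. Math. \textbf{120} (2023).

\bibitem{LN} J.~Lipman and A.~Neeman, \emph{Quasi-perfect scheme-maps and boundedness of the twisted inverse image functor}, Illinois J. Math. \textbf{51} (2007).

\bibitem{MR} K.~Manali Rahul, \emph{Representability theorems via metric techniques}, arXiv:2504.11768.

\bibitem{Nag} M.~Nagata, \emph{Local rings}, Interscience, 1962.

\bibitem{NeeBook} A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Stud. 148, Princeton University Press, 2001.

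\bibitem{NeeStrong} A.~Neeman, \emph{Strong generators in $\D^{\mathrm{perf}}(X)$ and $\D^b_{\coh}(X)$}, Ann. of Math. \textbf{193} (2021).

\bibitem{Nee} A.~Neeman, \emph{Triangulated categories with a single compact generator, and two Brown representability theorems}, arXiv:1804.02240.

\bibitem{NeeMetric} A.~Neeman, \emph{The categories $\mathcal T^c$ and $\mathcal T^b_c$ determine each other}, arXiv:1806.06471.

\bibitem{Ols} M.~Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005).

\bibitem{OS} S.~Oppermann and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Generating the bounded derived category and perfect ghosts}, Bull. Lond. Math. Soc. \textbf{44} (2012).

\bibitem{Ros} G.~Rossanigo, \emph{Kernel theorems for rigidly-compactly generated $\infty$-categories}, arXiv:2606.10553.

\bibitem{Rou} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008).

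\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
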